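# A counting proof of the Adin–Roichman theorem on shape avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adin and Roichman proved that a permutation with no subsequence of Robinson–Schensted shape $\mu$ has its own shape inside a thick hook. We prove this by applying one inclusion–exclusion count twice. The proof is complete from the definition of row insertion. The same count gives their theorem on hook shapes, with the optimal length threshold.

## 1. Introduction

A *word* is a finite sequence of distinct numbers, for example a permutation. Its *shape* $\mathrm{sh}(w)$ is the shape of Schensted's row-insertion tableau $P(w)$ [Sc]. We identify a partition $\lambda$ with its set of cells $(i,j)$, where $i$ is the row and $j$ is the column. The column lengths are $\lambda'_j$, and $(m^k)$ is the rectangle with $k$ rows and $m$ columns.

**Theorem 1** (Adin–Roichman [AR, Theorems 2 and 5.1]). *Let $\mu$ be a partition with $k$ rows and $m$ columns. If $(m^k)\subseteq \mathrm{sh}(w)$, then $w$ has a subsequence of shape $\mu$.*

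Say that $w$ *avoids* $\mu$ if it has no subsequence of shape $\mu$. The theorem says that the shape of such a word lies in the thick hook formed by the first $k-1$ rows and the first $m-1$ columns.

**Previous work.** The only earlier proof I know is the original one. Later papers on shapes and patterns, such as [Al] and [CPW], treat other questions. The original proof has three stages.

1. It extracts a largest union of $k$ increasing subsequences and estimates the shape of that word. From it, it extracts a largest union of $m$ decreasing subsequences, and shows that the result has rectangular shape [AR, Theorem 4.4].
2. It characterizes words of rectangular shape as grids [AR, Lemma 4.3].
3. It cuts $\mu$ out of the grid, and identifies the shape using the dominance order and its reversal under conjugation [AR, Theorem 4.1, Lemmas 2.1 and 4.2].

These stages use both halves of Greene's theorem [Gr]: that families of monotone subsequences of certain sizes exist, and that no larger ones do.

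**What is new.** We first enlarge the rectangle until it touches the boundary of $\mathrm{sh}(w)$. A count then forces a grid to appear in $w$ itself, and the same count identifies the shape cut out of it. This removes the nested extractions, the characterization of rectangular shapes, the duality theorem for dominance, and the maximality half of Greene's theorem.

The argument is in Section 2. Its only input is the existence half of Greene's theorem, which is proved in full in Section 3.

Section 4 derives the other main results of [AR] and improves one of them. For the hook $(m,1^{k-1})$ with $k,m\ge4$, their hypothesis $n>(2k-4)(2m-4)$ on the length of the word becomes $n\ge(k-1)(m-1)$. We show that this is optimal.

**Borrowed ideas.** The families in Step 1 below form an *orthogonal pair* in the sense of Frank [Fr]. The existence of such pairs is standard in Greene–Kleitman theory; see [BF, §5] and [Fe, §2.4]. Cutting $\mu$ out of a grid is the idea of Adin and Roichman. Section 3 is Greene's exchange argument, based on Knuth's relations [Kn].

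## 2. Proof of Theorem 1

Let $R_a(\lambda)$ be the number of cells in the first $a$ rows of $\lambda$, and $C_b(\lambda)$ the number in the first $b$ columns. Subsequences may be empty.

**Lemma 2.** *For all $a,b\ge1$, a word of shape $\lambda$ has $a$ disjoint increasing subsequences of total length $R_a(\lambda)$. It also has $b$ disjoint decreasing subsequences of total length $C_b(\lambda)$.*

Call $(a,b)$ a *rim cell* of $\lambda$ if $(a,b)\in\lambda$ and $(a+1,b+1)\notin\lambda$. From any cell of $\lambda$ one reaches a rim cell by moving down its diagonal.

The sum $R_a(\lambda)+C_b(\lambda)$ counts a cell $(i,j)\in\lambda$ twice if $i\le a$ and $j\le b$, not at all if $i>a$ and $j>b$, and once otherwise. Hence

$$
R_a(\lambda)+C_b(\lambda)\le|\lambda|+ab,\quad\text{with equality if and only if $(a,b)$ is a rim cell of $\lambda$.}\tag{1}
$$

**Step 1: find a grid.** Let $\lambda=\mathrm{sh}(w)$. Since $(k,m)\in\lambda$, there is a rim cell $(a,b)$ of $\lambda$ with $a\ge k$ and $b\ge m$. Take increasing subsequences $I_1,\dots,I_a$ and decreasing subsequences $D_1,\dots,D_b$ as in Lemma 2.

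By (1), their lengths add up to $|w|+ab$. So at least $ab$ letters lie both in some $I_i$ and in some $D_j$. But an increasing and a decreasing subsequence share at most one letter. Therefore *each $I_i$ meets each $D_j$ in exactly one letter* $x_{ij}$.

**Step 2: cut out $\mu$.** Let $\sigma$ be the subsequence formed by the letters $x_{ij}$ with $(i,j)\in\mu$. Put $\nu=\mathrm{sh}(\sigma)$, so that $|\nu|=|\mu|$, and let $(p,q)$ be any rim cell of $\nu$.

A union of $p$ increasing subsequences of $\sigma$ has at most $\min(p,\mu'_j)$ letters in $D_j$. So Lemma 2, applied to $\sigma$, gives
$$R_p(\nu)\le\sum_j\min(p,\mu'_j)=R_p(\mu).$$
Counting in the $I_i$ instead gives $C_q(\nu)\le C_q(\mu)$. Thus
$$
R_p(\mu)+C_q(\mu)\ \ge\ R_p(\nu)+C_q(\nu)\ =\ |\mu|+pq,
$$
and $(p,q)\in\mu$ by (1). So $\mu$ contains every rim cell of $\nu$, and hence all of $\nu$. Since $|\nu|=|\mu|$, we get $\nu=\mu$. ∎

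## 3. Proof of Lemma 2

Let $w$ have shape $\lambda$. The *reading word* of $P(w)$ lists the rows from bottom to top, each from left to right. In this word the first $a$ rows and the first $b$ columns are families of the required sizes. We carry them back to $w$.

A *Knuth move* changes three consecutive letters by
$$
yxz\leftrightarrow yzx\qquad\text{or}\qquad xzy\leftrightarrow zxy,\qquad\text{where }x<y<z.
$$
Row insertion is a sequence of such moves. Indeed, if $t$ bumps $r_i$ from the row $r_1<\dots<r_s$, then
$$
r_1\cdots r_s\,t\ \longrightarrow\ r_1\cdots r_i\,t\,r_{i+1}\cdots r_s\ \longrightarrow\ r_i\;r_1\cdots r_{i-1}\,t\,r_{i+1}\cdots r_s .
$$
Here $t$ travels left by moves of the first kind, and then $r_i$ travels left by moves of the second kind. The bumped letter now stands just after the next row, and the process repeats. A letter that bumps nothing is already in place. By induction on its length, $w$ is therefore connected to the reading word of $P(w)$ by Knuth moves.

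Now follow a family of disjoint increasing subsequences through one move. Only the relative position of $x$ and $z$ changes. So the family survives unless the move turns $xz$ into $zx$ and some member has the form $\alpha\,xz\,\beta$. That member does not contain $y$, which lies between $x$ and $z$ in value but not in position. Repair the family as follows.

| Move | If $y$ is in no member, replace $\alpha xz\beta$ by | If $\gamma y\delta$ is a member, replace both members by |
|---|---|---|
| $yxz\to yzx$ | $\alpha\,yz\,\beta$ | $\gamma\,yz\,\beta$ and $\alpha\,x\,\delta$ |
| $xzy\to zxy$ | $\alpha\,xy\,\beta$ | $\alpha\,xy\,\delta$ and $\gamma\,z\,\beta$ |

The pieces $\alpha,\gamma$ precede the three letters, and $\beta,\delta$ follow them. Since $x<y<z$, the new members are increasing subsequences of the new word. The members remain disjoint, and their number and total length are unchanged.

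Reading words backwards takes Knuth moves to Knuth moves and decreasing subsequences to increasing ones. So decreasing families can be carried along in the same way. ∎

The proof of Theorem 1 is now complete.

## 4. Consequences

By Lemma 2, a word of shape $\lambda$ has an increasing subsequence of length $\lambda_1$ and is a union of $\lambda_1$ decreasing subsequences. So its longest increasing subsequence has length $\lambda_1$. Likewise its longest decreasing subsequence has length $\lambda'_1$. This is Schensted's theorem, and it implies:

$$\text{Passing to a subsequence cannot increase the number of rows or columns of the shape.}\tag{2}$$

### Rectangles

Theorem 1 and (2) immediately give the following.

**Corollary 3** ([AR, Theorem 1]). *A word of shape $(m^k)$ has a subsequence of shape $\mu$ if and only if $\mu\subseteq(m^k)$.*

### Hooks

The next result contains [AR, Theorems 3 and 6.1].

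**Theorem 4.** *Let $\mu=(m,1^{k-1})$, and let $w$ be a word of length $n$. Suppose that $n\ge(k-1)(m-1)$ or that $\min(k,m)\le3$. Then $w$ has a subsequence of shape $\mu$ if and only if $\mu\subseteq\mathrm{sh}(w)$.*

*For all $k,m\ge4$, the equivalence fails for some word of length $(k-1)(m-1)-1$.*

*Proof.* By Schensted's theorem, a subsequence of shape $\mu$ is the same thing as the union of an increasing subsequence of length $m$ and a decreasing subsequence of length $k$ that meet.

The "only if" direction follows from (2). For the converse, suppose that $\mu\subseteq\lambda=\mathrm{sh}(w)$. The average lengths
$$r_a=R_a(\lambda)/a,\qquad c_b=C_b(\lambda)/b$$
are weakly decreasing in $a$ and $b$. Among the cells $(a,b)\in\lambda$ with $r_a>m-1$ and $c_b>k-1$, choose one with $a+b$ largest. Such cells exist, since $(1,1)$ is one.

If $(a,b)$ is a rim cell, apply the count of Step 1 to it. The longest $I_i$ has at least $m$ letters, the longest $D_j$ has at least $k$, and they meet. Shortening them while keeping their common letter gives a subsequence of shape $\mu$.

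Otherwise $(a+1,b+1)\in\lambda$, and maximality gives $r_{a+1}\le m-1$ and $c_{b+1}\le k-1$. Take a rim cell $(p,q)$ with $p>a$ and $q>b$. Then $r_p\le m-1<\lambda_1$, so $q\le\lambda_p<m-1$. Likewise $c_q\le k-1$ and $p<k-1$. Since $p,q\ge2$, we have $k,m\ge4$. Moreover, by (1),
$$
\begin{aligned}
n=p\,r_p+q\,c_q-pq&\le p(m-1)+q(k-1)-pq\\
&=(k-1)(m-1)-(k-1-p)(m-1-q)<(k-1)(m-1).
\end{aligned}
$$
This contradicts the hypothesis.

For sharpness, call a word *$(k,m)$-bad* if it has an increasing subsequence of length $m$ and a decreasing subsequence of length $k$, but no two such subsequences meet. The word $65127843$ from [AR, Example 3.2] is $(4,4)$-bad, since its only monotone subsequences of length 4 are $1278$ and $6543$. Its length is $3\cdot3-1$.

Given a $(k,m)$-bad word $w$, append an increasing run of $m-1$ letters smaller than all letters of $w$. Every increasing subsequence of length $m$ still lies in $w$. Decreasing subsequences of length $k+1$ exist, and each has at least $k$ letters in $w$. So the new word is $(k+1,m)$-bad.

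Symmetrically, appending a decreasing run of $k-1$ larger letters gives a $(k,m+1)$-bad word. Both operations preserve the formula $(k-1)(m-1)-1$ for the length. ∎

### Growth rates

Let $\mathrm{av}_n(\mu)$ be the number of permutations in $S_n$ that avoid $\mu$. Adin and Roichman deduce their growth estimates [AR, Corollaries 4 and 5] from the asymptotics of Berele and Regev [BR]. Standard elementary estimates suffice.

We use the Robinson–Schensted bijection: exactly $(f^\lambda)^2$ permutations have shape $\lambda$, where $f^\lambda$ is the number of standard tableaux of that shape.

**Corollary 5.** *Let $\mu$ have $k$ rows and $m$ columns, and put $d=\max(k,m)-1$. Then*
$$
\mathrm{av}_n(\mu)\le(k+m-2)^{2n}\quad(n\ge1),\qquad \liminf_{n\to\infty}\mathrm{av}_n(\mu)^{1/2n}\ge d .
$$
*If $\mu$ is a hook, then $\mathrm{av}_n(\mu)^{1/2n}\to d$.*

*Proof.* Consider a standard tableau of size $n$ that lacks the cell $(k,m)$. For each entry $1,\dots,n$ in turn, record its row if that is less than $k$. Otherwise record its column, which is then less than $m$. A cell added to a diagram is determined by its row, and also by its column, so this record determines the tableau.

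There are thus at most $(k+m-2)^n$ such tableaux. By Theorem 1, each permutation avoiding $\mu$ corresponds to a pair of them. This proves the upper bound.

For the lower bound we may assume $n\ge d\ge1$. Put $r=\lfloor n/d\rfloor$, and choose a partition $\lambda$ of $n$ that has $d$ rows and contains $(r^d)$. By (2), either all permutations of shape $\lambda$ or all permutations of shape $\lambda'$ avoid $\mu$. The hook length formula [FRT] and Stirling's formula give
$$
f^{\lambda'}=f^\lambda\ \ge\ f^{(r^d)}=(dr)!\prod_{i=0}^{d-1}\frac{i!}{(r+i)!}\ \ge\ d^{\,n}\,n^{-O(1)} .
$$

Finally, let $\mu$ be a hook and $n\ge(k-1)(m-1)$. By Theorem 4, the shape of a permutation avoiding $\mu$ has fewer than $k$ rows or fewer than $m$ columns. Recording only rows in the first case, and only columns in the second, gives $\mathrm{av}_n(\mu)\le(k-1)^{2n}+(m-1)^{2n}$. ∎
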